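# Vector fields with robust shadowing: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every closed manifold the $C^1$ interiors of the sets of vector fields with the standard, oriented and orbital shadowing properties coincide. We describe this common interior by an explicit transversality condition. It is strictly larger than the set of structurally stable fields exactly when the dimension is at least four.

## 1. Introduction

Let $M$ be a closed connected manifold, and let $X$ be a $C^1$ vector field on $M$ with flow $\phi_t$. A *$d$-pseudotrajectory* is a map $g:\mathbb R\to M$ with $\operatorname{dist}(\phi_t(g(\tau)),g(\tau+t))<d$ for all $\tau$ and all $|t|\le1$.

We use the shadowing properties of Pilyugin and Tikhomirov [PT1]. Each requires that for every $\varepsilon>0$ there be $d>0$ such that every $d$-pseudotrajectory $g$ is approximated by the orbit of some point $x$, in the following sense.

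- **OrientSh** (oriented): $\operatorname{dist}(\phi_{h(t)}(x),g(t))<\varepsilon$ for all $t$, for some increasing homeomorphism $h$ of $\mathbb R$.
- **RegSh** (regular, or standard): the same, with all difference quotients of $h$ in $(1-\varepsilon,1+\varepsilon)$.
- **OrbitSh** (orbital): the closures of the orbit and of $g(\mathbb R)$ are at Hausdorff distance less than $\varepsilon$.

Thus $\mathrm{RegSh}\subset\mathrm{OrientSh}\subset\mathrm{OrbitSh}$. The aim of [PT1] was to describe the $C^1$ interiors of these sets. We write $\operatorname{Int}$ for the $C^1$ interior and $\mathcal S$ for the set of structurally stable fields.

### Previous results

For diffeomorphisms, robust shadowing and robust orbital shadowing are both equivalent to structural stability [S, PRS]. For flows the following was known.

- $\mathcal S\subset\mathrm{RegSh}$ [P1], and Lipschitz shadowing is equivalent to structural stability [PPT].
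- Nonsingular fields in $\operatorname{Int}\mathrm{RegSh}$ [LS], or in $\operatorname{Int}\mathrm{OrbitSh}$ [PT1], are structurally stable.
- $\operatorname{Int}\mathrm{OrientSh}=\mathcal S$ if $\dim M\le3$. The same holds in all dimensions if certain nontransverse connections between saddle-foci are robustly excluded [PT1, T1, PT2].
- On $S^2\times S^2$ there is a field in $\operatorname{Int}\mathrm{OrientSh}\setminus\mathcal S$ [PT2].
- Every field in $\operatorname{Int}\mathrm{OrientSh}$ is $\Omega$-stable (Gan, Li and Tikhomirov [GLT]).
- $\mathrm{RegSh}\ne\mathrm{OrientSh}$ in general [T2], even on surfaces [JOR].

To my knowledge, none of the three interiors had been determined in dimension at least four. It was not known whether robust standard shadowing implies structural stability. Tikhomirov [T2] suggests that the example of [PT2] is a counterexample, but notes that its proof does not apply. For robust orbital shadowing, even $\Omega$-stability was not known.

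### The result

Let $\mathcal A$ be the open set of $\Omega$-stable fields, that is, fields satisfying Axiom A and the no-cycle condition [H]. For $X\in\mathcal A$ the nonwandering set $\Omega$ is a finite union of basic sets. The orbit of a point $z\notin\Omega$ runs from a basic set $\Lambda^-(z)$ to a different basic set $\Lambda^+(z)$.

Let $E^u_z$ and $E^s_z$ be the tangent spaces at $z$ of the unstable and stable manifolds of this orbit. Both contain $X(z)$. Call $z$ a *tangency* if $E^u_z+E^s_z\ne T_zM$. Then $\mathcal S$ consists of the fields in $\mathcal A$ without tangencies [H].

The *leading* stable eigenvalues of a hyperbolic singularity $p$ are the stable eigenvalues closest to the imaginary axis. Call $p$ *s-focal* if they form one simple pair $-\lambda\pm i\omega$ with $\omega>0$. In that case put
$$E^{ss}_z=\{a:\limsup_{t\to+\infty}t^{-1}\log|D\phi_ta|<-\lambda\},\qquad z\in W^s(p),$$
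$$E^{cu}_z=\{a:\limsup_{t\to+\infty}t^{-1}\log|D\phi_{-t}a|\le\lambda\},\qquad z\in W^u(p).$$
The inclusions $E^{ss}_z\subset E^s_z$ and $E^u_z\subset E^{cu}_z$ both have codimension two.

Given a set $P$ of s-focal singularities, define for $z\notin\Omega$
$$\hat E_z=\begin{cases}E^{cu}_z,&\Lambda^-(z)\in P,\\E^u_z,&\text{otherwise,}\end{cases}\qquad F_z=\begin{cases}E^{ss}_z,&\Lambda^+(z)\in P,\\E^s_z,&\text{otherwise.}\end{cases}$$
Call $P$ *admissible for $X$* if
$$\hat E_z+F_z=T_zM\quad\text{and}\quad\operatorname{codim}(E^u_z+F_z)\le1\qquad\text{for all }z\notin\Omega.\tag{T}$$

**Definition.** $\mathcal T$ is the set of $X\in\mathcal A$ for which there are disjoint sets $P$ and $Q$, admissible for $X$ and for $-X$ respectively.

**Theorem.** *On every closed manifold $M$,*
$$\operatorname{Int}\mathrm{RegSh}=\operatorname{Int}\mathrm{OrientSh}=\operatorname{Int}\mathrm{OrbitSh}=\mathcal T.$$
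*Moreover, $\mathcal T=\mathcal S$ if and only if $\dim M\le3$.*

In particular, robust orbital shadowing implies $\Omega$-stability, and the example of [PT2] does have robust standard shadowing.

The case $P=Q=\emptyset$ is strong transversality, so $\mathcal S\subset\mathcal T$. In general, (T) and the disjointness of $P$ and $Q$ give the following.

$(*)$ *Every tangency $z$ of $X\in\mathcal T$ runs from a point of $P$ to a point of $Q$. The space $E^u_z+E^s_z$ is a hyperplane that does not contain $E^{cu}_z$, and the same holds for $-X$.*

Sections 3 and 4 prove $\mathcal T\subset\operatorname{Int}\mathrm{RegSh}$. Sections 5–7 prove $\operatorname{Int}\mathrm{OrbitSh}\subset\mathcal T$. Section 8 treats the dimension.

The idea that spiralling can compensate for a tangency comes from [PT2], as does the use of linear models to find obstructions. The reduction to homoclinic loops in Section 6 follows [GLT].

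## 2. Preliminaries

We use standard hyperbolic theory [HPS, P2]. A *critical element* is a singularity or a periodic orbit.

At a hyperbolic singularity we use coordinates $(x,u)$, with $x$ stable and $u$ unstable, and write the linear part as $(Ax,Bu)$. The leading stable and unstable subspaces are $E_1$ and $E_1^u$. A subscript $1$ denotes the leading component, and $x=(x_1,x_2)\in E_1\oplus E_2$.

The strong stable manifold $W^{ss}(p)$ of an s-focal point is tangent to $E^{ss}$. All other orbits in $W^s(p)$ approach $p$ tangentially to $E_1$.

Near a basic set, all nearby fields have invariant cone fields for the hyperbolic splitting, taken modulo the flow direction if the set is nonsingular. Near an s-focal point the same holds for the dominated splitting $E_2\oplus(E_1\oplus E^u)$. Hence $E^u,E^s,E^{cu},E^{ss}$ depend continuously on the point and the field, provided the relevant half-orbit stays near the basic set after a bounded time.

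A field $X\in\mathcal A$ has a continuous Lyapunov function $\ell$. It takes distinct constant values on the basic sets and decreases strictly along all other orbits. Also $\ell(z')\le\ell(z)$ whenever arbitrarily fine chains lead from $z$ to $z'$.

**Lemma 1.** *Let $X\in\mathcal A$, and let $g_n$ be $d_n$-pseudotrajectories with $d_n\to0$. After passing to a subsequence, there are distinct basic sets $\Lambda_0,\dots,\Lambda_r$, points $z_1,\dots,z_r$, and times*
$$-\infty=t_0^n<t_1^n<\dots<t^n_{r+1}=+\infty$$
*with these properties.*

1. *$\Lambda^-(z_i)=\Lambda_{i-1}$, $\Lambda^+(z_i)=\Lambda_i$, and $g_n(t_i^n)\to z_i$.*
2. *$T_i^n:=t^n_{i+1}-t^n_i\to\infty$.*
3. *For every neighborhood $V$ of $\Lambda_i$ there is $L$ such that $g_n((t_i^n+L,t_{i+1}^n-L))\subset V$ for large $n$.*

*Proof.* Consider families of time sequences whose pairwise distances diverge, and along each of which $g_n$ converges to a point outside $\Omega$. Successive limits $z,z'$ satisfy $\ell(\Lambda^-(z))>\ell(\Lambda^+(z))\ge\ell(\Lambda^-(z'))$. So the size of such a family is bounded.

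Choose a family of maximal size over all subsequences. By maximality, $g_n(t)$ is close to $\Omega$ when $n$ is large and $t$ is far from all the chosen times. While close to $\Omega$, it cannot pass from one basic set to another. ∎

## 3. Openness

**Proposition 2.** *$\mathcal T$ is open.*

*Proof.* It suffices to show that the continuation of an admissible set $P$ is admissible. Suppose that $Y_n\to X$ and that (T) fails along an orbit of $Y_n$. Apply Lemma 1 to these orbits. They join the continuations of $\Lambda_0$ and $\Lambda_r$, and $r\ge1$.

Let $\psi_n$ be any nonzero covector annihilating $E^u+F$, transported along the $n$th orbit. It annihilates $Y_n$. Let $\psi_n^i$ be its normalization at time $t_i^n$, and assume $\psi^i_n\to\psi^i$. By continuity, $\psi^1$ annihilates $E^u_{z_1}$ and $\psi^r$ annihilates $F_{z_r}$.

Fix $0<i<r$, $a\in F_{z_i}$ and $b\in\hat E_{z_{i+1}}$. Let $D_n$ be the derivative of the flow of $Y_n$ from time $t_i^n$ to time $t^n_{i+1}$. Pull back a subspace of the $F$-cone along the passage near $\Lambda_i$, and push forward a subspace of the $\hat E$-cone. The resulting subspaces converge to $F_{z_i}$ and $\hat E_{z_{i+1}}$, so they contain vectors $a_n\to a$ and $b_n\to b$.

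By domination, $|D_na_n|\,|D_n^{-1}b_n|\to0$, with norms taken modulo the flow direction if $\Lambda_i$ is nonsingular. Therefore
$$|\psi_n^i(a_n)\,\psi_n^{i+1}(b_n)|=|\psi_n^{i+1}(D_na_n)\,\psi_n^i(D_n^{-1}b_n)|\to0.$$
So $\psi^i$ annihilates $F_{z_i}$, or $\psi^{i+1}$ annihilates $\hat E_{z_{i+1}}$.

By (T), no nonzero covector annihilates both $\hat E$ and $F$ at one point. Descending induction on $i$ now shows that $\psi^1$ annihilates $F_{z_1}$.

If the first condition in (T) fails for all $Y_n$, choose $\psi_n$ annihilating $\hat E+F$. Then $\psi^1$ annihilates $\hat E_{z_1}+F_{z_1}$, a contradiction. If the second fails, choose two covectors that are orthonormal at time $t_1^n$. Both limits annihilate $E^u_{z_1}+F_{z_1}$, again a contradiction. ∎

## 4. Fields in $\mathcal T$ have standard shadowing

**Proposition 3.** *$\mathcal T\subset\mathrm{RegSh}$.*

Fix $X\in\mathcal T$ and $0<\varepsilon<1$, and put $\delta=\varepsilon/10$. It suffices to show that every sequence $g_n$ as in Lemma 1 has a member that is $\varepsilon$-shadowed in the standard sense. For $r=0$ this is the shadowing lemma for a hyperbolic set, so assume $r\ge1$.

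Let $\Sigma_i$ be a small normal disc at $z_i$. Let $U_i,S_i\subset\Sigma_i$ be small discs around $z_i$ in the unstable and stable manifolds of its orbit.

**Lemma 4.** *Let the discs be small enough and $n$ large. Let $0<i<r$, $s\in S_i$ and $u\in U_{i+1}$. If $\Lambda_i$ is a singularity, let also $T\in[(1-3\delta)T_i^n,T_i^n]$. There is an orbit segment from a point $a_i\in\Sigma_i$ to a point $b_{i+1}\in\Sigma_{i+1}$ with these properties.*

1. *It $\varepsilon$-shadows $g_n$ on $[t_i^n,t_{i+1}^n]$ under a piecewise linear time change with slopes within $\varepsilon/2$ of $1$.*
2. *It depends continuously on the parameters, and $a_i\to s$, $b_{i+1}\to u$ uniformly as $n\to\infty$. In the singular case its duration is $T+o(1)$.*

*The same holds for half-orbits when $i=0$ (with parameter $u$) or $i=r$ (with parameter $s$). If $\Lambda_0$ is a singularity then $b_1=u$, and if $\Lambda_r$ is a singularity then $a_r=s$.*

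*Proof.* Suppose $\Lambda_i$ is nonsingular. Divide the time interval into steps of length in $[1/2,1]$. Place normal discs at the corresponding points of $g_n$, using $\Sigma_i$ and $\Sigma_{i+1}$ at the ends.

The holonomies $\pi_k$ between consecutive discs have uniformly equicontinuous derivatives, and $\pi_k(0)\to0$ uniformly. All but boundedly many discs are close to $\Lambda_i$. So the maps $D\pi_k(0)$ have an exponential dichotomy with constants independent of $n$. We may assume that its splittings at the two ends converge.

The contraction argument of the shadowing lemma gives a unique small solution of $y_{k+1}=\pi_k(y_k)$ with prescribed small stable component at the start and unstable component at the end. It depends continuously on these data, and $\sup|y_k|\le C|\text{data}|+o(1)$. The transition times differ from the step lengths by $O(|y_k|)+o(1)$. This gives (1).

Any limit of the initial points has its whole forward orbit near that of $z_i$. It is therefore the point of $S_i$ with the prescribed stable component. The other end is symmetric, which gives (2). Half-orbits are treated in the same way with one boundary condition.

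Suppose $\Lambda_i$ is a singularity. Fix a large $L$ and solve Shilnikov's boundary value problem [SSTC] on a time interval of length $T-2L$. Prescribe the stable coordinate of $\phi_L(s)$ at the start and the unstable coordinate of $\phi_{-L}(u)$ at the end. The solution is unique and continuous in the data, and its endpoints tend to $\phi_L(s)$ and $\phi_{-L}(u)$. Extend it to the two sections.

Outside initial and final intervals of fixed length, both this segment and $g_n$ stay within $\varepsilon/2$ of the singularity. A linear time change on the middle interval gives (1). For $i=0$ or $i=r$, use the half-orbit of $u$ or $s$ itself. ∎

The next lemma needs no linearization, which matters because $X$ is only $C^1$.

**Lemma 5.** *Let $0<i<r$, and let $\Lambda_i=p$ be s-focal with leading eigenvalues $-\lambda\pm i\omega$. Let $f$ be a $C^1$ function on $\Sigma_{i+1}$ that vanishes on $U_{i+1}$, with $df$ nonzero on $E^{cu}\cap T\Sigma_{i+1}$ at $z_{i+1}$. Restrict $s$ to a closed ball disjoint from $W^{ss}(p)$, and $u$ to a small ball around $z_{i+1}$. Then there are continuous real functions $\rho>0$ and $\theta$ of $(s,u,T)$ such that, uniformly as $n\to\infty$,*
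$$f(b_{i+1})=\rho\,(\cos\theta+o(1)),\qquad\log\rho=-\lambda T+o(T),\qquad\theta=\omega T+o(T).$$

*Proof.* Take $C^1$ coordinates that straighten the local stable and unstable manifolds. Identify $E_1$ with $\mathbb C$, and choose a norm with $|e^{At}x_2|\le e^{-\lambda't}|x_2|$, where $\lambda'>\lambda$. The flow is $C^1$ and preserves $\{x=0\}$. So along any orbit near $p$,
$$|x(t+\tau)-e^{A\tau}x(t)|\le\kappa(t)|x(t)|,\qquad0\le\tau\le1,\tag{1}$$
where $\kappa(t)$ tends to zero with the distance of the orbit point from $p$.

Since $s\notin W^{ss}(p)$, there is a fixed large $L$ such that our segments satisfy $|x_2|<|x_1|/2$ at time $L$, for large $n$. By (1), they satisfy $|x_2|\le2|x_1|$ and $x_1\neq0$ on $[L,T-L]$. For a continuous branch of the logarithm,
$$\log x_1(t+1)-\log x_1(t)=-\lambda+i\omega+O(\kappa(t)).$$
The time spent outside any given neighborhood of $p$ is bounded. Hence
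$$\log x_1(T-L)=(-\lambda+i\omega)T+o(T).$$
The branch is continuous in the parameters, which range over a product of balls.

Consider a limit, as $n\to\infty$, of the vectors $(x/|x|,0)$ at time $T-L$. All its backward images under $D\phi$ satisfy $|x_2|\le2|x_1|$, so it belongs to $E^{cu}$. Along $W^u_{\rm loc}(p)$ this bundle has the form $\{x_2=Hx_1\}$, with $H$ depending continuously on the base point. Thus $x_2=Hx_1+o(|x_1|)$ at time $T-L$.

Extend $f$ to be constant along orbits, up to a neighborhood of $\phi_{-L}(u)$. The extension is $C^1$ and vanishes on $\{x=0\}$. Therefore
$$f(b_{i+1})=\operatorname{Re}(c(u)x_1)+o(|x_1|),\qquad x_1=x_1(T-L),$$
with $c$ continuous. The hypothesis on $df$ gives $c\neq0$. Put $\rho e^{i\theta}=c(u)x_1$. ∎

*Proof of Proposition 3.* We choose the parameters in Lemma 4 so that $a_i=b_i$ for all $i$. The pieces then form one orbit that shadows $g_n$ as required.

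**Base points.** If $z_i$ is a tangency, put $z_i'=z_i$.

Otherwise $U_i\cap S_i$ is a manifold. If $\Lambda_i\in P$, the closed subset of this manifold lying in $W^{ss}(\Lambda_i)$ has empty interior. Indeed, at an interior point we would have $E^u\cap E^s\subset E^{ss}$. Then $E^u+E^{ss}$ would have codimension two, contrary to (T). The symmetric statement holds if $\Lambda_{i-1}\in Q$.

We can therefore choose $z_i'\in U_i\cap S_i$, close to $z_i$, that avoids $W^{ss}(\Lambda_i)$ if $\Lambda_i\in P$ and avoids $W^{uu}(\Lambda_{i-1})$ if $\Lambda_{i-1}\in Q$.

**Matching all coordinates but one.** Take $C^1$ coordinates $(\xi,\eta,\zeta,y)$ on $\Sigma_i$, centered at $z_i'$, in which
$$T_{z_i'}U_i=\{\eta=0,\ y=0\},\qquad T_{z_i'}S_i=\{\xi=0,\ y=0\}.$$
The coordinate $y$ is absent at a transverse point. At a tangency it is a scalar, by $(*)$. Put
$$G_i(b,a)=\big(\xi(b)-\xi(a),\ \eta(a)-\eta(b),\ \zeta(b),\ \zeta(a)\big).$$
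On $U_i\times S_i$ this map is a coordinate system near $(z_i',z_i')$. Restrict the parameters $(u_i,s_i)\in U_i\times S_i$ to a small fixed cube centered at $0$ in these coordinates. By Lemma 4, uniformly in all parameters,
$$G_i(b_i,a_i)=G_i(u_i,s_i)+o(1).\tag{2}$$

**The last coordinate.** Let $z_i$ be a tangency from $p\in P$ to $q\in Q$. Choose the coordinates so that $U_i=\{\eta=0,y=0\}$. On $S_i$ we have $y=y_S(\eta,\zeta)$ for some $C^1$ function $y_S$. Replacing $y$ by $y-y_S(\eta,0)$, we may assume $y_S(\eta,0)=0$.

The functions $f^-=y$ and $f^+=y-y_S(\eta,\zeta)$ vanish on $U_i$ and $S_i$ respectively, and both equal $y$ on $\{\zeta=0\}$. So $a_i=b_i$ follows from $G_i(b_i,a_i)=0$ together with
$$f^-(b_i)=f^+(a_i).\tag{3}$$

If $r=1$, both sides of (3) vanish. Otherwise, let $-\lambda$ be the leading stable exponent at $p$ and $\mu$ the leading unstable exponent at $q$. After passing to a subsequence, we may assume by symmetry that
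$$T^n_{i-1}<\infty,\qquad\lambda T_{i-1}^n\le\mu T_i^n.$$
If $i<r$, fix the passage time at $q$ to be $T_i^n$. Let the passage time at $p$ be an unknown
$$T\in[(1-3\delta)T_{i-1}^n,\ (1-\delta)T_{i-1}^n].$$

Since $P\cap Q=\emptyset$, the connections adjacent to $z_i$ are transverse. So different tangencies use different passage times. Also, by our choice of base points, Lemma 5 applies at $p$, and for $-X$ at $q$ if $i<r$. It gives
$$f^-(b_i)=\rho(\cos\theta+e),\qquad|f^+(a_i)|\le\exp(-\mu T_i^n+o(T_i^n)),$$
with $e$ continuous and $e\to0$. If $i=r$, then $f^+(a_i)=0$. In either case $f^+(a_i)/\rho\to0$ uniformly.

Choose integers $k_n$ with $2\pi k_n/(\omega T^n_{i-1})\to1-2\delta$. Equation (3) follows from
$$\theta-2\pi k_n-\arccos\big(f^+(a_i)/\rho-e\big)=0.\tag{4}$$
For large $n$ the left side is continuous. It is negative at the lower endpoint of the $T$-interval and positive at the upper endpoint, whatever the other parameters are.

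**Conclusion.** Fix every remaining singular passage time at its value $T_j^n$. The unknowns now range over a product of cubes and intervals. By (2) and the preceding paragraph, each component of the system formed by $G_i(b_i,a_i)=0$ and (4) has opposite signs on the corresponding pair of faces. The Poincaré–Miranda theorem gives a solution. ∎

## 5. Perturbation tools

Put $\mathcal U=\operatorname{Int}\mathrm{OrbitSh}$. This set is open and invariant under $X\mapsto-X$. All perturbations below are small enough to stay in $\mathcal U$, and we usually keep the name $X$. We use four standard constructions.

**(P1) Changing the derivative along an orbit** (Franks' lemma; see [BGV]). Along a compact nonclosed orbit arc, let $C(t)$ be linear maps that annihilate $X$ and vanish near the ends. In tubular coordinates $(t,y)$, add the field $\chi(|y|/r)C(t)y$, where $\chi$ is a cutoff function. This preserves the arc and adds $C(t)$ to $DX$ along it. For all small $r$, its $C^1$ norm is at most a fixed constant times $\max|C|$.

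In particular, we can insert into the linearized flow any map that is close to the identity and fixes $X$.

Suppose now that the arc lies in a linear chart, inside an invariant complement of an invariant subspace $E$ on which the flow is conformal. Then we can insert *any* rotation $R$ of $E$ with arbitrarily small $C$, provided the arc is long. Take $C(t)=\beta(t)D\phi_t(\log R)D\phi_{-t}$, with $\beta$ small and $\int\beta=1$.

**(P2) Reconnecting.** Fix a flow box of $X$, and let $X_n\to X$. Any change tending to zero in the value and derivative of the holonomy of $X_n$ at one point can be realized by a perturbation in the box tending to zero. First correct the value with a small bump field, then correct the derivative by (P1).

**(P3) Normalizing.** Take finitely many orbits outside $\Omega$ of a field in $\mathcal A$, or finitely many homoclinic loops of a hyperbolic singularity. Mark a point and a cross-section on each. We can approximate the field by a smooth one such that:

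- the orbit of each marked point joins critical elements in the continuations of the same basic sets, or is again a loop;
- near these critical elements, the field or the Poincaré map is linear in a smooth chart;
- the traces of $E^u$ and $E^s$ on the cross-sections are unchanged at the marked points.

The linear parts may be changed slightly at will, and the orbits may be moved off the strong stable and strong unstable manifolds. Alternatively, we may keep the linear parts at the singularities, and also keep the traces of $E^{cu}$ and $E^{ss}+\mathbb RX$ wherever these are defined.

To do this, first smooth the field and make it linear near the singularities. The local invariant manifolds and bundles move only slightly. Invariant manifolds of periodic orbits approximate those of any orbit in a nonsingular basic set. Choose points on these manifolds, and reconnect by (P2) on both sides of each marked point. Repeat after making the Poincaré maps linear.

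**(P4) Bending.** Let $X$ be smooth, and let $z$ be a point as in (P3), with cross-section $\Sigma$. Let $S\subset\Sigma$ be the local piece of its stable manifold. Let $\Phi:\Sigma\to\mathbb R^k$ be a $C^1$ submersion near $z$, with $\Phi(z)=0$ and $T_zS\subset\ker D\Phi(z)$. Then an arbitrarily small perturbation just after $\Sigma$ makes $\Phi$ vanish on $S$ near $z$.

Indeed, take smooth flow-box coordinates $(t,y,h)$ with $S\subset\{h=0\}$ and $\{\Phi=0\}=\{h=f(y)\}$, where $f(0)=0$ and $Df(0)=0$. Add the field
$$-\beta(t)\chi(|(y,h)|/r)f(y)\,\partial_h,\qquad\textstyle\int\beta=1.$$
Its $C^1$ norm tends to zero with $r$. Unstable manifolds can be bent in the same way, just before $\Sigma$.

**Passages and pseudotrajectories.** At a linear singularity we use a small block $D=\{|x|\le1,|u|\le1\}$, in rescaled adapted norms. A *passage* is an orbit segment in $D$ from the entry face $|x|=1$ to the exit face $|u|=1$. We write $v=(v,0)$ and $w=(0,w)$ for points of these faces on the local stable and unstable manifolds.

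If $\sigma$ is a critical element and $\gamma^-\subset W^s(\sigma)$, $\gamma^+\subset W^u(\sigma)$ are orbits, we can jump from $\gamma^-$ to $\gamma^+$ arbitrarily near $\sigma$. So orbital shadowing gives:

$(**)$ *There are orbits $\Gamma_n$ whose closures converge to $K=\overline{\gamma^-\cup\gamma^+}$ in the Hausdorff metric.*

## 6. Robust orbital shadowing implies $\Omega$-stability

**Proposition 6.** *$\mathcal U\subset\mathcal A$.*

First, all critical elements of fields in $\mathcal U$ are hyperbolic. Otherwise a perturbation makes the local flow or Poincaré map linear, and equal to the product of a hyperbolic part and an isometry of a nonzero center space. Take a pseudotrajectory that drifts slowly in the center space from radius $0$ to a fixed small radius. Every orbit that stays near it has constant center radius, so none is Hausdorff close to it.

Thus $\mathcal U$ consists of *star* fields: fields with a neighborhood in which all critical elements are hyperbolic. We use three known results.

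- A star field outside $\mathcal A$ is a limit of fields with a homoclinic loop of a singularity ([GW]; see [GLT, Theorem 3.2 and Lemma 4.3]).
- If a singularity of a star field has a homoclinic loop and its leading exponents $-\lambda<0<\mu$ satisfy $\lambda\le\mu$, then $\dim E_1=1$ [GLT, Lemma 3.5].
- The connecting lemma ([H, WX]; see [GLT, Theorem 4.2]). Let $y$ be neither singular nor periodic, and fix a $C^1$ neighborhood of $X$. There is $L$ such that for every sufficiently thin tube around $\phi_{[0,L]}(y)$ the following holds. If $a,b$ are outside the tube, and the forward orbit of $a$ and the backward orbit of $b$ pass sufficiently near $y$, then some field in the neighborhood, equal to $X$ outside the tube, has $b$ on the forward orbit of $a$.

It therefore suffices to exclude homoclinic loops in $\mathcal U$.

### Preparing the loops

Suppose that $\sigma$ has one or two specified loops. By (P3), make $X$ linear near $\sigma$, with simple eigenvalues whose real parts have distinct absolute values except for conjugate pairs. Reversing time if necessary, assume $\lambda<\mu$. Then $E_1$ is a line.

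By (P3) and (P1), we arrange the following for each loop, with exit point $w$ and entry point $v$.

- $v_1\neq0$ and $w_1\ne0$.
- $E^u\cap E^s=\mathbb RX$ along the loop, so $E^u+E^s$ is the kernel of a covector transported along it.
- This covector has the form $\psi^+(x)$ at $w$ and $\psi^-(u)$ at $v$, where $\psi^+(v_1)>0$ and $\psi^-|_{E_1^u}\ne0$.

Call such a loop *prepared*.

Consider an exit point $(x,u)$ near $w$ such that $x$ is zero or nearly parallel to $E_1$. Let $(x',u')=v+\Delta$ be the next entry point. Then
$$|u'|\asymp|\Delta|\ge c|x|,\qquad\psi^-(u')=\psi^+(x)+o(|u'|).\tag{5}$$
Indeed, the direction of the displacement from $w$ is close to the trace of $E_1+E^u_w$ on the exit face. This trace meets $E^s_w$ only at $0$. The derivative of the holonomy sends the trace of $E^s_w$ onto $\{u'=0\}$, and it carries $\psi^+$ to $\psi^-$. This gives (5).

**Lemma 7.** *Let $K$ be a compact invariant set that meets $D$ in $\sigma$ and finitely many half-orbits. Suppose that those in $W^u(\sigma)$ belong to prepared loops, and that those in $W^s(\sigma)$ avoid $W^{ss}(\sigma)$. Then no forward half-orbit that stays sufficiently close to $K$ contains a passage.*

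*Proof.* A passage close to $K$ has large duration $T$. It exits near a prepared loop, with $x$ nearly parallel to $E_1$ and $|x|\asymp e^{-\lambda T}$. By (5), it is followed by another passage, of duration
$$T'\le(\lambda/\mu)T+C\le T-1.$$
This cannot continue indefinitely. ∎

Together with $(**)$, Lemma 7 has two consequences.

**(a)** *No field in $\mathcal U$ has two loops at one singularity.*

**(b)** *If $\gamma$ is a prepared loop, then $\sigma\in\alpha(-v)$.*

For (a), prepare both loops and let $K$ be the closure of their union. If (b) fails, let $K$ be the closure of the union of $\gamma$ and the orbit of $-v$, and shrink $D$. In both cases an orbit Hausdorff close to $K$ must contain a passage, contrary to Lemma 7.

### Excluding a single loop

Let $\gamma$ be a prepared loop, and let $V$ be a small compact neighborhood of $\bar\gamma$. By Lemma 7, every forward half-orbit in $V$ lies in $W^s(\sigma)$. The only full orbits in $V$ are $\sigma$ and $\gamma$, since the local pieces of $W^u(\sigma)$ and $W^s(\sigma)$ along $\gamma$ meet only in $\gamma$.

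Suppose a half-orbit outside $\bar\gamma$ accumulates on $\sigma$. Then its closure contains a point $y\notin\bar\gamma$ whose half-orbit in the same time direction lies in $V$. This is clear if the given half-orbit eventually stays in $V$. Otherwise, take a limit of its last entry points into $V$ before closer and closer approaches to $\sigma$.

By (b), this applies to the backward orbit of $-v$. It gives a point $y\notin\bar\gamma$ with $\alpha(y)\subset\bar\gamma$. Apply the connecting lemma at $y$. Use a tube that misses $\bar\gamma$, the distant past of $y$, and the distant future of $-v$. The field is unchanged near $\bar\gamma$, and it now has an orbit
$$\gamma'\subset W^s(\sigma)\setminus\bar\gamma,\qquad\alpha(\gamma')\subset\bar\gamma.$$
Shrink $D$ and $V$ so that they miss the tube.

By (a), $\gamma'$ is not a loop, so in the past it follows $\gamma$ infinitely often. Let $v+\Delta_j$ be its entry points, with $j$ increasing into the past. Let $u_j$ be their unstable components and $T_j$ the durations of the passages that start there.

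The exit points tend to $w$. So $|u_j|\asymp e^{-\mu T_j}$, and the direction of $u_j$ approaches $E^u_1$. By (5),
$$|\Delta_j|\asymp|u_j|,\qquad|\Delta_j|/|\Delta_{j-1}|\le Ce^{-(\mu-\lambda)T_j}\to0.\tag{6}$$

**Case 1: $\dim E_1^u=1$.** The direction of $u_j$ tends to that of $w_1$. So (5) gives $\psi^-(w_1)>0$.

If $\sigma\in\omega(-w)$, the closure of the forward orbit of $-w$ contains a point of $W^s(\sigma)\setminus\bar\gamma$. The connecting lemma at this point creates a second loop, contrary to (a). So the closure of the forward orbit of $-w$ misses $\bar\gamma$.

Apply $(**)$ to $\gamma$ and the orbit of $-w$, shrinking $D$ if necessary. For large $n$, the orbit $\Gamma_n$ cannot return to $D$ after exiting near $-w$. It must also visit a neighborhood of $v$. So it has a passage from near $v$ to near $-w$.

The unstable component $u'$ of the entry point of this passage has limiting direction $-w_1$. Hence $\psi^-(u')\le-c|u'|$. But the previous exit point is near $w$, and its stable component is zero or has limiting direction $v_1$. So (5) gives $\psi^-(u')\ge-o(|u'|)$, a contradiction.

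**Case 2: $\dim E_1^u=2$.** Along a subsequence, $\Delta_j/|\Delta_j|\to e$. By (6), the unstable component of $e$ is a nonzero vector in $E^u_1$.

Let $U$ be the local piece of $W^u(\sigma)$ in the entry face at $v$. The projection of $T_vU$ to the $u$-space is $\ker\psi^-$, which meets the plane $E_1^u$ nontrivially. So some $e'\in T_vU$ has unstable component in $E_1^u$ of the same length as that of $e$.

Apply (P1) along the forward orbit of $v$. First rotate the unstable component of $e'$ to that of $e$. Then correct the stable component, which by then is negligible in comparison. With $C(t)$ arbitrarily small, the new linearized flow sends $e'$ to $D\phi_Le$ at some time $L$. Here $C$ and $L$ do not depend on $j$.

Make this perturbation in a tube of radius $(|\Delta_j||\Delta_{j-1}|)^{1/2}$. A point $v+|\Delta_j|e'+o(|\Delta_j|)$ of $U$ then arrives within $o(|\Delta_j|)$ of the unperturbed point $\phi_L(v+\Delta_j)$. The distance from the latter point to $\gamma$ is comparable to $|\Delta_j|$.

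Join the two orbits during the next unit of time by a bump field of size $o(|\Delta_j|)$, supported in a tube of radius $c|\Delta_j|$ that misses $\gamma$. Its $C^1$ norm tends to zero. By (6), the rest of the forward orbit of $v+\Delta_j$ misses both tubes for large $j$. We have created a second loop, contrary to (a).

This proves Proposition 6. ∎

## 7. Robust orbital shadowing implies (T)

We first record what $(**)$ gives for a field in $\mathcal U\subset\mathcal A$.

**Lemma 8.** *Let $\sigma$ be a critical element with a linear chart. Let $v\in W^s_{\rm loc}(\sigma)$ and $w\in W^u_{\rm loc}(\sigma)\setminus\Omega$. Suppose that $\sigma\not\subset\alpha(v)$ and that $\omega(w)$ is a critical element. Then there are orbit segments in the chart, of durations tending to infinity, from points $v_n\to v$ to points $w_n\to w$, with $w_n$ in the local piece $S$ of the stable manifold through $w$.*

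*If also $v\notin\Omega$ and $\alpha(v)$ is a critical element, then $v_n$ lies in the local piece $U$ of the unstable manifold through $v$.*

*Proof.* Apply $(**)$ to the orbits of $v$ and $w$. The orbit $\Gamma_n$ crosses the section at $w$ in a point $w_n\to w$, and then enters an isolating neighborhood of $\omega(w)$. For large $n$ it never leaves this neighborhood. Otherwise a limit of exit points would lie in $K\cap W^u(\omega(w))\setminus\omega(w)$, which is empty because there are no cycles. So $w_n\in S$.

Since $\Gamma_n$ also passes near $v$, the backward orbit of $w_n$ leaves the chart. The points where it leaves accumulate on $K\cap W^s(\sigma)\setminus\sigma$, which is the orbit of $v$. This gives $v_n$. The last assertion is symmetric to the first paragraph. ∎

The points $v$ with $\sigma\not\subset\alpha(v)$ are dense in $W^s_{\rm loc}(\sigma)\setminus\sigma$. Indeed, if $\sigma\subset\alpha(v)$, then $v$ belongs to the basic set of $\sigma$, which is then nontrivial. By the local product structure, $v$ is approximated in $W^s_{\rm loc}(\sigma)$ by points on unstable manifolds of other periodic orbits.

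**Lemma 9.** *Let $z$ be a tangency of $X\in\mathcal U$. Then $\Lambda^-(z)$ is an s-focal singularity, $E^u_z+E^s_z$ is a hyperplane, and $E^{cu}_z+E^s_z=T_zM$.*

*Proof.* Normalize by (P3) and put $\sigma=\alpha(z)$. If $\sigma$ is s-focal, keep its linear part and $E^{cu}_z$. If $\sigma$ is periodic, use linear coordinates $(x,u)$ on a Poincaré section. In that case, make the leading stable multiplier simple and real, or one of a simple complex pair with argument in $\pi\mathbb Q$.

Move along the orbit to a point $w=(0,w)$ in the chart. The annihilator $N\ne0$ of $E^u_w+E^s_w$ consists of linear functions of $x$.

**Step 1.** Suppose that $E_1$ corresponds to one simple real eigenvalue or one simple complex pair. We will apply Lemma 8 to a point $v$ with $v_1\ne0$. The stable components $x^n$ of the points $w_n$ then satisfy
$$0\ne x^n\to0,\qquad|x^n_2|\le C|x^n|^{1+2\nu},\tag{7}$$
where $\nu>0$ depends only on the linear part.

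If some nonzero $\psi\in N$ vanishes on $E_1$, use (P4) to put $S$ inside $\{\psi(x)=|x|^{1+\nu}\}$. This contradicts (7). So the restriction map $N\to E_1^*$ is injective.

If it is also surjective, use (P4) to make every $\psi\in N$ vanish on $S$. A limit of $x^n/|x^n|$ is then a nonzero vector of $E_1$ annihilated by $N$, a contradiction.

Hence $\dim E_1=2$, and $N=\mathbb R\psi$ with $\psi|_{E_1}\ne0$. For s-focal $\sigma$ this proves the lemma, since $E^{cu}_w=E_1\oplus E^u$.

**Step 2.** Suppose that $\sigma$ is periodic. By Step 1 its leading multipliers are complex. Put $S$ inside $\{\psi(x)=0\}$. The iterates of $v_1$ take only finitely many directions, and we can choose $v$ so that none of them lies in $\ker\psi$. Then $\psi(x^n)\ne0$ for large $n$, a contradiction.

**Step 3.** Suppose that $\sigma$ is a singularity that is not s-focal. If it has a real leading stable eigenvalue, we can choose the linear part in (P3) so that $\dim E_1=1$. This contradicts Step 1.

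Otherwise we can arrange that exactly two simple complex pairs are leading, with planes $E'$ and $E''$. The flow is conformal on $E'\oplus E''$ for a suitable inner product. Fix $0\ne\psi\in N$. By (P1), insert a rotation of $E'\oplus E''$ along the backward orbit of $w$, so that further back the transported covector vanishes on $E'$.

Now, in a smaller neighborhood of $\sigma$, add the field $\tau\chi\,x'$. Here $x'$ is the $E'$-component, $\chi$ is a cutoff function, and $\tau>0$ is small. This preserves the dynamics on $\{x=0\}$, and the coordinate splitting remains invariant along it.

The singularity is now s-focal, with $E^{cu}=E'\oplus E^u$ near $\sigma$. The covector annihilates $E^{cu}+E^s$. This contradicts the s-focal case. ∎

**Lemma 10.** *For $X\in\mathcal U$, no singularity has both an incoming and an outgoing tangency.*

*Proof.* By Lemma 9, such a singularity is s-focal for both $X$ and $-X$. Normalize so that its two leading frequencies are commensurable, and so that the two tangencies pass through points $v$ and $w$ with $v_1\neq0$ and $w_1\ne0$.

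Let $\psi^-(u)$ and $\psi^+(x)$ be the covectors annihilating $E^u+E^s$ at $v$ and $w$. By Lemma 9 they are nonzero on the leading planes. So the sets
$$Z^+=\{T:\psi^+(e^{AT}v_1)=0\},\qquad Z^-=\{T:\psi^-(e^{-BT}w_1)=0\}$$
are arithmetic progressions with commensurable steps. A small rotation of $E_1$, inserted just after $w$, shifts $Z^+$ so that the two sets are at positive distance.

By (P4), make $\psi^-$ vanish on $U$ and $\psi^+$ vanish on $S$. The durations $T_n$ in Lemma 8 then satisfy $\operatorname{dist}(T_n,Z^+)\to0$ and $\operatorname{dist}(T_n,Z^-)\to0$, a contradiction. ∎

**Proposition 11.** *$\mathcal U\subset\mathcal T$.*

*Proof.* Fix $X\in\mathcal U$. Let $P$ be the set of s-focal singularities $p$ for which there are fields $X_n\to X$ with a tangency issuing from the continuation of $p$. Define $Q$ in the same way for $-X$.

**Localization.** For $p\in P$, the differences $X_n-X$ can be chosen with support in $\{\ell<\ell(p)\}$.

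To see this, take points $w_n$ on the tangencies that converge to some $w\in W^u_{\rm loc}(p)\setminus\{p\}$ and lie in the local unstable manifolds. Fix $c$ with $\ell(w)<c<\ell(p)$. For large $n$ the forward orbit of $w_n$ stays in $\{\ell<c\}$. Cut off $X_n-X$ so that it is unchanged on $\{\ell\le c\}$ and vanishes near $\{\ell\ge\ell(p)\}$. By (P2), just before $w$, reconnect $W^u(p)$ to $w_n$ with the original tangent space $E^u_{w_n}$.

Symmetrically, for $p\in Q$ the perturbations can be supported in $\{\ell>\ell(p)\}$. If $p\in P\cap Q$, adding the two perturbations contradicts Lemma 10. So $P\cap Q=\emptyset$. By symmetry, it remains to verify (T) for $P$.

**Reduction to a linear model.** If $\Lambda^+(z)\notin P$, then (T) at $z$ follows from transversality or from Lemma 9.

So let $\Lambda^+(z)=p\in P$. Then $z$ is not a tangency, since otherwise $p\in Q$. Hence the annihilator $N$ of $E^u_z+E^{ss}_z$ has dimension at most two. If $N=0$ there is nothing to prove.

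Make an arbitrarily small perturbation in $\{\ell<\ell(p)\}$ that creates a tangency issuing from $p$. Normalize along this tangency and the orbit of $z$, keeping the linear parts and all the subspaces listed in (P3). In the linear chart at $p$ we have $E^{ss}=E_2$.

The covector of the tangency has the form $\psi_1(x_1)+\psi_2(x_2)$, with $\psi_1\ne0$ by Lemma 9. Under backward transport, $|\psi_2|/|\psi_1|\to0$. So by (P1) we may assume $\psi_2=0$ at a point $w$ far back along the tangency.

The covectors in $N$ have the form $\xi_1(x_1)+\xi_u(u)$, and $\xi\mapsto\xi_1$ is injective because $z$ is not a tangency. Under forward transport, $|\xi_u|/|\xi_1|\to0$. By (P1), insert a map $(x_1,x_2,u)\mapsto(x_1+Hu,x_2,u)$ with $H$ small. We may then assume $\xi_u=0$ for all $\xi\in N$ at a point $v$ far along the forward orbit of $z$.

Shrink the block so that it misses these perturbations, and move $v$ and $w$ along their orbits to its faces.

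**The case $\dim N=2$ is impossible.** In this case $E^u_v\subset\{x_1=0\}$. Since $X(v)\in E^u_v$, we get $v_1=0$. By (P4), arrange
$$U\subset\{x_1=0\},\qquad S\subset\{\psi_1(x_1)=|x|^2\}.$$
A passage that starts in $U$ has $x_1=0$ and $x\ne0$ throughout, so it cannot end in $S$. This contradicts Lemma 8.

**The case $N=\mathbb R\xi$.** Since the flow rotates $E_1$, there are times $T_n\to\infty$ at which $\xi_1\circ e^{-AT_n}$ is proportional to $\psi_1$. The passage
$$(v,e^{-BT_n}w)\longrightarrow(e^{AT_n}v,w)$$
carries $\xi$ to a multiple of $\psi_1$. Its endpoints tend to $v$ and $w$. Also $\xi$ annihilates the field at its initial point, because $\xi_1(Av_1)=0$.

Use (P2) just before $v$ and just after $w$ to join the orbit of $z$, this passage and the forward orbit of $w$, matching the kernels of the covectors. For the new field, $z$ is a tangency and $\xi$ annihilates $E^u_z+E^s_z$.

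By Lemma 9, $\Lambda^-(z)$ is an s-focal singularity and $\xi$ does not annihilate $E^{cu}_z$. Our perturbations preserved the linear parts at the singularities and the traces of the relevant subspaces at $z$. So both conclusions hold for the original field $X$.

The perturbations were arbitrarily small, so $\Lambda^-(z)\in P$. Finally, $E^u_z+E^{ss}_z=\ker\xi$ is a hyperplane and $E^{cu}_z+E^{ss}_z=T_zM$. This is (T). ∎

Propositions 2, 3 and 11 give
$$\mathcal T\subset\operatorname{Int}\mathrm{RegSh}\subset\operatorname{Int}\mathrm{OrientSh}\subset\operatorname{Int}\mathrm{OrbitSh}\subset\mathcal T,$$
which is the first assertion of the Theorem.

## 8. The role of the dimension

Let $m=\dim M$.

Suppose $m\le3$. By $(*)$, at a tangency of $X\in\mathcal T$ both $E^u_z$ and $E^s_z$ have codimension at least two, and their sum is a hyperplane. Both contain $X(z)$, so this is impossible. Hence $\mathcal T=\mathcal S$.

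Suppose $m\ge4$. Take a Morse–Smale gradient field and a flow box whose orbits all run from a source to a sink. We modify the field in the box, keeping it gradient-like.

In the first third of the box, create a cancelling pair of singularities $p,p'$ with stable dimensions $2$ and $3$. In the last third, create a cancelling pair $q,q'$ with unstable dimensions $2$ and $3$. The connections within these pairs run from $p$ to $p'$ and from $q'$ to $q$. So $W^s(p)\setminus\{p\}$ lies in the basin of the source, and $W^u(q)\setminus\{q\}$ lies in the basin of the sink. Add a rotation in the stable plane near $p$ and in the unstable plane near $q$.

The manifolds $W^u(p)$ and $W^s(q)$ meet a cross-section in the middle third in nonempty submanifolds of dimension $m-3$. Since $m\geq4$, two subspaces of this dimension in $\mathbb R^{m-1}$ can span a hyperplane. Change the holonomy across the middle third by a compactly supported isotopy, so that the two submanifolds meet at a point $z$ where their tangent spaces span a hyperplane.

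The Kupka–Smale argument, with perturbations supported off the closure of the orbit of $z$, makes all other connections transverse. The resulting field belongs to $\mathcal A$.

Take $P=\{p\}$ and $Q=\{q\}$. On $W^s(p)\setminus\{p\}$ we have $E^u=TM$, so (T) holds there. Along the orbit of $z$ we have $E^{cu}=TM$, and $E^u+E^s$ is a hyperplane. All other connections are transverse. So $P$ is admissible for $X$, and symmetrically $Q$ is admissible for $-X$. The field lies in $\mathcal T\setminus\mathcal S$. This completes the proof of the Theorem. ∎

## References

[BGV] C. Bonatti, N. Gourmelon, T. Vivier, *Perturbations of the derivative along periodic orbits*, Ergodic Theory Dynam. Systems 26 (2006).

[GLT] S. Gan, M. Li, S. Tikhomirov, *Oriented shadowing property and Ω-stability for vector fields*, J. Dynam. Differential Equations 28 (2016); arXiv:1404.3545.

[GW] S. Gan, L. Wen, *Nonsingular star flows satisfy Axiom A and the no-cycle condition*, Invent. Math. 164 (2006).

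[H] S. Hayashi, *Connecting invariant manifolds and the solution of the $C^1$ stability and Ω-stability conjectures for flows*, Ann. of Math. 145 (1997); correction, 150 (1999).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, 1977.

[JOR] S. Jain, P. Oprocha, E. Rego, *Shadowing in the presence of singularities: oriented versus standard shadowing, entropy and the structure of recurrent sets*, arXiv:2608.12165.

[LS] K. Lee, K. Sakai, *Structural stability of vector fields with shadowing*, J. Differential Equations 232 (2007).

[P1] S. Pilyugin, *Shadowing in structurally stable flows*, J. Differential Equations 140 (1997).

[P2] S. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, 1999.

[PPT] K. Palmer, S. Pilyugin, S. Tikhomirov, *Lipschitz shadowing and structural stability of flows*, J. Differential Equations 252 (2012); arXiv:1103.3210.

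[PRS] S. Pilyugin, A. Rodionova, K. Sakai, *Orbital and weak shadowing properties*, Discrete Contin. Dyn. Syst. 9 (2003).

[PT1] S. Pilyugin, S. Tikhomirov, *Sets of vector fields with various shadowing properties of pseudotrajectories*, Dokl. Math. (2008); arXiv:1010.3257.

[PT2] S. Pilyugin, S. Tikhomirov, *Vector fields with the oriented shadowing property*, J. Differential Equations 248 (2010); arXiv:1010.3308.

[S] K. Sakai, *Pseudo-orbit tracing property and strong transversality of diffeomorphisms on closed manifolds*, Osaka J. Math. 31 (1994).

[SSTC] L. Shilnikov, A. Shilnikov, D. Turaev, L. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I*, World Scientific, 1998.

[T1] S. Tikhomirov, *Interiors of sets of vector fields with shadowing properties that correspond to some classes of reparametrizations*, Vestnik St. Petersburg Univ. Math. (2008); arXiv:1010.2768.

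[T2] S. Tikhomirov, *An example of a vector field with the oriented shadowing property*, J. Dyn. Control Syst. 21 (2015); arXiv:1403.7378.

[WX] L. Wen, Z. Xia, *$C^1$ connecting lemmas*, Trans. Amer. Math. Soc. 352 (2000).
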